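\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\e{\mathbf{e}}
\def\sB{\mathsf{B}}
\def\sM{\mathsf{M}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}

\title[Trace functions and multiplicative functions]{Sharp bounds and higher correlations for trace functions twisted by multiplicative functions}
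\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be a non-exceptional isotypic trace function of bounded conductor modulo a prime $p$. We prove that
$$
\sum_{n\le N}f(n)\cK(n)\ll \frac{N}{\log (N/\sqrt p)},\qquad 2\sqrt p\le N\le p,
$$
for every multiplicative $f$ with $|f|\le1$. For the M\"obius function, this removes the factor $\log\log p$ from a bound of Korolev and Shparlinski and replaces their condition $N\ge p^{1/2+\varepsilon}$ by $N/\sqrt p\to\infty$. For general $f$ the range is best possible, and so is the bound when $N\ge p^{1/2+\varepsilon}$. We also remove the powers of $\log\log p$ for the divisor functions.

When the monodromy group is not solvable, as for Kloosterman sums, we go further in two ways. The sum with the M\"obius function is $o(N/\log N)$ for $p^{3/4-o(1)}\le N\le p$. Moreover, as soon as $N/\sqrt p\to\infty$, the function $\cK$ is orthogonal to the product of any fixed number of shifted multiplicative functions bounded by $1$. In particular, the analogue of Chowla's conjecture holds for $\mu(n)\Kl_s(n)$.
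\end{abstract}

\maketitle

\section{Background and motivation}

Let $p\ge5$ be a prime and put $\e(z)=\exp(2\pi i z)$. For $s\ge2$, the normalised Kloosterman sums
$$
\Kl_s(n)=p^{-(s-1)/2}\sum_{\substack{x_1,\ldots,x_s\in\F_p^*\\ x_1\cdots x_s=n}}\e\left(\frac{x_1+\cdots+x_s}{p}\right)
$$
satisfy $|\Kl_s(n)|\le s$ by a theorem of Deligne. They are the basic example of a \emph{trace function} $\cK$ of bounded conductor. Other examples are the normalised Frobenius traces in a family of elliptic curves, and the values of additive and multiplicative characters at rational functions; see~\cite{FKM1}.

One expects such functions not to correlate with multiplicative functions $f$, apart from obvious exceptions. We therefore study
$$
\sS_p(f,\cK,N)=\sum_{n\le N}f(n)\cK(n),
$$
and especially the sums
$$
\sM_p(\cK,N)=\sS_p(\mu,\cK,N),\qquad \sT_{p,\nu}(\cK,N)=\sS_p(\tau_\nu,\cK,N)
$$
with the M\"obius function $\mu$ and the $\nu$-fold divisor function $\tau_\nu$.

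Fouvry, Kowalski and Michel~\cite[Theorem~1.7]{FKM1} saved a power of $p$ in $\sM_p(\cK,N)$ for $N\ge p^{3/4+\varepsilon}$. They also recorded an observation of Bourgain that the criterion of~\cite{BSZ} (see also K\'atai~\cite{Kat}) gives $\sM_p(\cK,N)=o(N)$ for $N\ge p^{1/2+\varepsilon}$. Using the method of~\cite{GJK,Kor}, Korolev and Shparlinski~\cite{KS} proved that
\begin{equation}\label{eq:KS}
\sM_p(\cK,N)\ll \frac{N\log\log p}{\varepsilon\log p},\qquad
\sT_{p,\nu}(\cK,N)\ll \frac{N(\log\log p)^\nu}{\varepsilon^{\nu}\log p}
\end{equation}
for $p^{1/2+\varepsilon}\le N\le p$.

More is known in special cases. Karatsuba~\cite{Kar} and Bourgain~\cite{Bou} obtained power savings in sums over primes up to $p^{1/2+\varepsilon}$ for $\chi(n+a)$ and $\e((an+bn^{-1})/p)$, respectively. The bilinear estimates of Kowalski, Michel and Sawin~\cite{KMS}, extended to sheaves with non-solvable monodromy by Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}, give a power saving in $\sT_{p,2}(\cK,N)$ for $N\ge p^{2/3+\varepsilon}$. With arbitrary coefficients, however, these estimates need more than $p^{3/4}$ terms. For general $\cK$ and $N\le p^{3/4}$ we know of no bound better than~\eqref{eq:KS}.

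In this paper we find the true size of the saving, and the exact point at which cancellation begins, when $f$ ranges over all multiplicative functions bounded by $1$. For sheaves with non-solvable monodromy we then show that the M\"obius function does better than this optimal general bound at and slightly below $p^{3/4}$. For the same sheaves we replace $\mu(n)$ by $\mu(n+h_1)\cdots\mu(n+h_k)$, with no loss in the range of $N$. We do not obtain a power saving in $\sM_p(\cK,N)$ for $N\le p^{3/4}$; see Section~\ref{sec:comm}.

\section{Our approach and main results}

The factor $\log\log p$ in~\eqref{eq:KS} arises because primes below a power of $\log p$ are not used. We instead take the whole smooth part of $n$ as one variable of a bilinear form, and keep a sieve weight on the other variable when applying the Cauchy inequality. The diagonal terms then form a convergent series. The model for this is the work of Montgomery and Vaughan~\cite{MV} on $\sum f(n)\e(\alpha n)$. To reach $\sqrt p$ we use the refinement of the completion method from~\cite{FKMRRS}.

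Products of shifted multiplicative functions need a different argument. As in the work of Tao~\cite{Tao} and Pilatte~\cite{Pil} on two-point correlations (see also~\cite{OA1}), we dilate the variable by many integers $d$. We take all $d$ in one dyadic interval and with unusually many prime factors. As in the multiplication table problem of Erd\H os~\cite{Erd}, the dilated points then overlap heavily. Locally there are thus far fewer values of the multiplicative functions than independent values of $\cK$, and a union bound over all possible patterns succeeds.

A \emph{sheaf} means a middle-extension sheaf on the affine line over $\F_p$, pure of weight $0$. Its \emph{conductor} is the sum of its rank, its number of singular points and its Swan conductors. Its trace function $\cK$ is bounded by the rank. As in~\cite{FKM1}, we call $\cK$ \emph{isotypic} if the sheaf is geometrically isotypic, and \emph{exceptional} if the sheaf is geometrically a multiple of the one attached to some $\chi(n)\e(an/p)$. As in~\cite{FKMS}, we call $\cK$ \emph{non-solvable} if the sheaf is geometrically irreducible and its geometric monodromy group is not solvable. Such a $\cK$ is isotypic and non-exceptional. Every geometrically irreducible sheaf with infinite geometric monodromy group qualifies, and so $\Kl_s$ is, up to sign, an example.

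Implied constants may depend on $\nu$ and on the conductor. The letter $\ell$ denotes a prime, $N$ is a positive integer, and throughout
$$
Q=\frac{\min\{N,p\}}{\sqrt p},\qquad \kappa=\frac{\nu^2-1}{2}.
$$

\begin{theorem}\label{thm:main}
Let $\nu\ge1$ be a fixed integer and let $\cK$ be a non-exceptional isotypic trace function modulo $p$ of bounded conductor. If $N\ge2\sqrt p$, then for every multiplicative function $f$ with $|f|\le\tau_\nu$ we have
$$
\sS_p(f,\cK,N)\ll\frac{N}{\log Q}\left(\frac{\log N}{\log Q}\right)^{\kappa}.
$$
In particular, $\sS_p(f,\cK,N)\ll N/\log Q$ when $|f|\le1$.
\end{theorem}

\begin{cor}\label{cor:MT}
For $\cK$ as in Theorem~\ref{thm:main} and $p^{1/2+\varepsilon}\le N\le p$ we have
$$
\sM_p(\cK,N)\ll\frac{N}{\varepsilon\log p},\qquad
\sT_{p,\nu}(\cK,N)\ll\frac{N}{\varepsilon^{\kappa+1}\log p}.
$$
\end{cor}

The first two parts of the next statement are familiar examples, compare~\cite{MV,FKMRRS}. They show that the saving $1/\log p$ and the condition $Q\to\infty$ are optimal. The third shows that, even for $f=\mu$, nothing better follows for $N\le p^{3/4}$ from boundedness and Lemma~\ref{lem:pair}. These are the only properties of $\cK$ used in that range in~\cite{KS} and in the proof of Theorem~\ref{thm:main}.

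\begin{prop}\label{prop:sharp}
The following hold for large $p$.
\begin{itemize}
\item[(i)] If $|\cK(n)|=1$ for all but $O(1)$ residues $n$, and $2\sqrt p\le N\le p$, then $|\sS_p(f,\cK,N)|\gg N/\log N$ for some completely multiplicative $f$ with $|f|=1$.
\item[(ii)] For the non-exceptional function $\cK(n)=\e(n^2/p)$, any fixed $C>0$ and $N=\lfloor C\sqrt p\rfloor$, we have $|\sS_p(1,\cK,N)|\gg_C N$.
\item[(iii)] If $2\sqrt p\le N\le p^{3/4}$, there is a function $\varphi:\F_p\to\{0,\pm1\}$ such that, for all $a\in\F_p^*\setminus\{1\}$,
$$
\sum_{n\in\F_p}|\varphi(n)\varphi(an)|\ll\sqrt p,\qquad\text{while}\qquad
\sum_{n\le N}\mu(n)\varphi(n)\gg\frac N{\log Q}.
$$
\end{itemize}
\end{prop}

With an additional estimate from~\cite{FKMS}, we can pass this limit near $p^{3/4}$.

\begin{theorem}\label{thm:34}
Let $\cK$ be a non-solvable trace function modulo $p$ of bounded conductor. Uniformly for $\log\log p/\log p\le\delta\le1/5$ and $p^{3/4-\delta}\le N\le p$, we have
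$$
\sM_p(\cK,N)\ll\delta^2\log(1/\delta)\frac{N}{\log p}.
$$
In particular, $\sM_p(\cK,N)\ll N(\log\log p/\log p)^3$ for $p^{3/4}/\log p\le N\le p$.
\end{theorem}

Our last theorem concerns correlations of arbitrary order.

\begin{theorem}\label{thm:corr}
Fix $\varepsilon\in(0,1)$ and integers $0\le h_1<\cdots<h_k$. Let $\cK$ be a non-solvable trace function modulo $p$ of bounded conductor. If $Q\ge3$, then for all multiplicative functions $f_1,\ldots,f_k$ bounded by $1$ we have
$$
\sum_{n\le N}f_1(n+h_1)\cdots f_k(n+h_k)\cK(n)\ll_{\varepsilon,h_k}\frac{N}{(\log\log Q)^{1-\varepsilon}}.
$$
\end{theorem}

The example $\cK(n)=\chi(n+1)$, $f_1=\overline\chi$, $k=h_1=1$ shows that it would not be enough here to assume that $\cK$ is non-exceptional.

\begin{cor}\label{cor:chowla}
For fixed $s\ge2$, and $\varepsilon$, $h_1,\ldots,h_k$, $Q$ as in Theorem~\ref{thm:corr},
$$
\sum_{n\le N}\prod_{i=1}^k\mu(n+h_i)\Kl_s(n+h_i)\ll_{\varepsilon,h_k,s}\frac{N}{(\log\log Q)^{1-\varepsilon}}.
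$$
\end{cor}

\section{Correlations of trace functions}

The first lemma follows from~\cite[Proposition~6.2 and Theorem~6.3]{FKM1}; it is~\cite[Lemma~3.1]{KS}.

\begin{lemma}\label{lem:pair}
If $\cK$ is non-exceptional and isotypic, there is a set $\cE\subseteq\F_p^*$ with $\#\cE\ll1$ such that, for all $a\in\F_p^*\setminus\cE$ and $h\in\F_p$,
$$
\sum_{n\in\F_p}\cK(n)\overline{\cK(an)}\e(hn/p)\ll\sqrt p.
$$
\end{lemma}

\begin{lemma}\label{lem:inc}
Let $\varphi$ be a function on $\F_p$ with $|\varphi|\le B$ and
$$
\Bigl|\sum_{n\in\F_p}\varphi(n)\e(hn/p)\Bigr|\le B\sqrt p\qquad\text{for all } h\in\F_p.
$$
If $Q\ge2$, then the sum of $\varphi$ over any interval of at most $N$ integers is $O(BNQ^{-1}\log Q)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The complete periods contribute at most $BN/\sqrt p\le BN/Q$. What remains is an interval of length $T\le\min\{N,p\}=Q\sqrt p$. If $T\le\sqrt p$, it contributes at most $B\sqrt p$. Otherwise it contributes at most $B\sqrt p\log(4e^8T/\sqrt p)$, by~\cite[Theorem~1.1]{FKMRRS}. Finally, $\sqrt p\le N/Q$.
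\end{proof}

We also need correlations of many factors, with control of the dependence on their number. In the next two lemmas we view sheaves as representations of the absolute Galois group $\Pi$ of $\overline{\F}_p(x)$. The first uses the descent argument of~\cite[Section~6]{FKM1}.

\begin{lemma}\label{lem:stab}
Let $\cA$ be an irreducible middle-extension sheaf over $\overline{\F}_p$ of rank at least $2$ and conductor at most $c$. If $\gamma^*\cA\simeq\cA$, where $\gamma(x)=ax+b$ with $a\in\F_p^*$ and $b\in\F_p$, then the order of $a$ is at most $c$.
\end{lemma}

\begin{proof}
Suppose that $a$ has order $w>c$. Moving the fixed point of $\gamma$ to the origin, we may assume that $b=0$. The singular points of $\cA$ in $\mathbb G_m$ form orbits of size $w$, so there are none. The covering $x\mapsto x^w$ of $\mathbb G_m$ is cyclic, with group generated by $\gamma$. An invariant irreducible representation of a normal subgroup with cyclic quotient extends to the whole group. Hence $\cA$ is the pull-back under this covering of a lisse sheaf $\cB$ on $\mathbb G_m$. By~\cite[Section~1.13]{GKM}, the Swan conductors of $\cA$ at $0$ and $\infty$ are $w$ times those of $\cB$, so they vanish. As the tame fundamental group of $\mathbb G_m$ is abelian, $\cA$ has rank $1$, a contradiction.
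\end{proof}

The next lemma is a form of the Goursat--Kolchin--Ribet criterion. For closely related statements see~\cite[Section~1.8]{ESDE} and~\cite{FKM2,FKMS}.

\begin{lemma}\label{lem:many}
If $\cK$ is non-solvable, there are a set $\cE^*\subseteq\F_p^*$ with $\#\cE^*\ll1$ and a constant $C\ll1$ with the following property. Let $m\ge1$ and let $a_1,\ldots,a_m\in\F_p^*$ satisfy $a_i/a_j\notin\cE^*$ for $i\ne j$. Then for all $b_1,\ldots,b_m,h\in\F_p$ and $\cK_1,\ldots,\cK_m\in\{\cK,\overline\cK\}$,
$$
\Bigl|\sum_{x\in\F_p}\e(hx/p)\prod_{i=1}^m\cK_i(a_ix+b_i)\Bigr|\le C^m\sqrt p.
$$
\end{lemma}

\begin{proof}
Let $\cF$ be the sheaf, $c$ its conductor and $G$ its geometric monodromy group. We choose a non-trivial perfect normal subgroup $G_1$ of $G$ and a family $\mathfrak A$ of irreducible representations of $G$, as follows.

If $G$ is infinite, let $G_1$ be its identity component, which is semisimple by~\cite[Corollaire~1.3.9]{Del}. Let $\mathfrak A$ consist of the irreducible constituents of the adjoint representation $\mathfrak g$. None has dimension $1$, since $G_1$ is perfect and fixes no non-zero vector of $\mathfrak g$.

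If $G$ is finite, let $G_1$ be the last term of its derived series. Let $R$ be the largest solvable normal subgroup of $G$; by Jordan's theorem it has index $O(1)$. Let $\mathfrak A$ consist of the irreducible representations of $G/R$ of dimension at least $2$.

In both cases $\mathfrak A$ has $O(1)$ members, each of dimension $O(1)$. As representations of $\Pi$, they are unramified wherever $\cF$ is, and their slopes do not exceed the largest slope of $\cF$. So their conductors are $O(1)$. Let $\cE^*$ be the set of $a\in\F_p^*$ such that $\gamma^*\cA\simeq\cA'$ for some $\cA,\cA'\in\mathfrak A$ and some $\gamma(x)=ax+b$ with $b\in\F_p$. By Lemma~\ref{lem:stab}, the ratio of two values of $a$ belonging to the same pair $(\cA,\cA')$ has bounded order. Hence $\#\cE^*\ll1$.

Put $\gamma_i(x)=a_ix+b_i$. By hypothesis,
\begin{equation}\label{eq:noniso}
\gamma_i^*\cA\not\simeq\gamma_j^*\cA'\qquad (i\ne j,\quad \cA,\cA'\in\mathfrak A).
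\end{equation}
Let $\varrho_i:\Pi\to G$ correspond to $\gamma_i^*\cF$, and let $H\subseteq G^m$ be the Zariski closure of the image of $(\varrho_1,\ldots,\varrho_m)$. We claim that
\begin{equation}\label{eq:H}
G_1\times\{1\}\times\cdots\times\{1\}\subseteq H.
\end{equation}

If $G$ is infinite, the Lie algebra of $H$ is a subrepresentation of $\bigoplus_i\gamma_i^*\mathfrak g$ which projects onto each summand. By~\eqref{eq:noniso}, no two summands share a constituent. So this Lie algebra is the whole direct sum, and~\eqref{eq:H} follows.

If $G$ is finite, let $\Pi_j=\ker\varrho_j$. Suppose that $\Pi/\Pi_1\Pi_j$ is not solvable for some $j\ge2$. Its quotient by its largest solvable normal subgroup then has an irreducible representation of dimension at least $2$. As a representation of $\Pi$, this has both forms $\gamma_1^*\cA$ and $\gamma_j^*\cA'$, contrary to~\eqref{eq:noniso}. Thus $G/\varrho_1(\Pi_j)$ is solvable, so $\varrho_1(\Pi_j)\supseteq G_1$. The intersection of two normal subgroups contains their commutator, and $G_1$ is perfect. By induction, $\varrho_1(\Pi_2\cap\cdots\cap\Pi_m)\supseteq G_1$, which is~\eqref{eq:H}.

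Let $U$ be the open subset of the affine line on which all $\gamma_i^*\cF$ are lisse. Let $\cT$ be their tensor product on $U$, with the $i$th factor dualised when $\cK_i$ is taken to be $\overline\cK$. This is a semisimple representation of $H$. Since $\cF$ is irreducible and $G_1$ is normal and non-trivial, $G_1$ has no non-zero invariants in $\cF$ or its dual. So the perfect group in~\eqref{eq:H} has none in $\cT$, and therefore $\cT$ has no geometric constituent of rank $1$.

It follows that the twist of $\cT$ by the Artin--Schreier sheaf of $\e(hx/p)$ has $H^0_c=H^2_c=0$. Its rank is at most $c^m$, its slopes are at most $c$, and $U$ omits at most $mc+1$ points of the projective line. The Euler--Poincar\'e formula~\cite[Section~2.3]{GKM} gives $\dim H^1_c\le c^m(mc+1)(c+1)$. By~\cite[Th\'eor\`eme~3.3.1]{Del}, the sum over $U(\F_p)$ is at most $\sqrt p\,\dim H^1_c$ in absolute value. The remaining points contribute at most $mc^{m+1}$.
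\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:34}. It rests on~\cite[Theorem~1.3(1)]{FKMS} with $l=100$, which gives the following. If $\cK$ is non-solvable, $\cM\subseteq\F_p^*$ has $M$ elements, and $T$ is an integer with $10p^{0.01}\le T\le p^{0.505}$, then
\begin{equation}\label{eq:FKMS}
\sum_{m\in\cM}\Bigl|\sum_{T\le n<2T}\cK(mn)\Bigr|\ll p^{o(1)}MT\left(\frac{p^{1.015}}{MT^2}\right)^{1/200}.
\end{equation}

\begin{lemma}\label{lem:div}
There is an absolute constant $\eta>0$ such that for non-solvable $\cK$, $a\in\F_p^*$, $p^{0.7}\le X\le p$ and $j\in\{1,2\}$,
$$
\sum_{n\le X}\tau_j(n)\cK(an)\ll Xp^{-\eta}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:many} with $m=1$ and Lemma~\ref{lem:inc} with $N=p$, the sum of $\cK(an)$ over an interval of length at most $p$ is $O(\sqrt p\log p)$. This settles the case $j=1$.

We next show that, for some small $\eta>0$,
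\begin{equation}\label{eq:box}
\sum_{m\le M}\Bigl|\sum_{n\le Y}\cK(amn)\Bigr|\ll Xp^{-3\eta}\qquad(1\le M\le\sqrt X,\quad MY\le X).
\end{equation}
We may take $M$ to be an integer. Split $[1,Y]$ into $O(\log p)$ single points and intervals $[T,2T)$ with integer $T$. The points, and the intervals with $MT\le Xp^{-0.01}$, are estimated trivially. If $T>p^{0.505}$, we use the bound $O(\sqrt p\log p)$ for the inner sum. In the remaining case $T\ge p^{0.34}$ and $MT^2\ge X^{3/2}p^{-0.02}\ge p^{1.03}$, so~\eqref{eq:FKMS} saves a power of $p$. This proves~\eqref{eq:box}.

For $j=2$ our sum equals
$$
2\sum_{m\le\sqrt X}\ \sum_{n\le X/m}\cK(amn)-\sum_{m,n\le\sqrt X}\cK(amn).
$$
The second sum is covered by~\eqref{eq:box}. In the first, divide the range of $m$ into $O(p^{3\eta/2}\log p)$ intervals $(M/(1+p^{-3\eta/2}),M]$, and on each replace $X/m$ by $X/M$. The total error is $O(Xp^{-3\eta/2}\log p)$, and~\eqref{eq:box} applies to each interval.
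\end{proof}

\section{Integers with few or many small prime divisors}

We call $n$ \emph{$z$-smooth} if all its prime factors are at most $z$, and \emph{$z$-rough} if they all exceed $z$. The integer $1$ is both. The first lemma follows from~\cite[Theorem~III.3.5]{Ten} and Mertens' formula; compare~\cite[Lemma~5.1]{KS}.

\begin{lemma}\label{lem:mean}
For $X\ge z\ge2$ we have
$$
\sum_{n\le X}\tau_\nu(n)^2\ll X(\log X)^{2\kappa},\qquad
\sum_{\substack{n\le X\\ n\ z\text{-rough}}}\tau_\nu(n)^2\ll\frac X{\log z}\left(\frac{\log X}{\log z}\right)^{2\kappa}.
$$
\end{lemma}

We use Selberg's sieve in its simplest form, see~\cite[Section~3.2]{MVbook}.

\begin{lemma}\label{lem:selberg}
For $z\ge2$ there are real numbers $\lambda_d$, $d\le z$, with $\lambda_1=1$ and $|\lambda_d|\le1$, such that
$$
\vartheta(n)=\Bigl(\sum_{d\mid n,\ d\le z}\lambda_d\Bigr)^2\qquad\text{satisfies}\qquad
\sum_{n\le X}\vartheta(n)\le\frac X{\log z}+z^2
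$$
for all $X\ge 1$. In particular, $\vartheta(n)=1$ for $z$-rough $n$.
\end{lemma}

The next lemma provides the overlapping dilations. In part~(c), note that disjoint dilates $d\cR$ would have total density of order $\#\cD/L$.

\begin{lemma}\label{lem:table}
For each $\varepsilon\in(0,1)$ there is $t\ge6$ such that the following holds for all large $y$. Let $P$ be the product of the primes in $(2t,y]$ and let $q=P^{\lceil y\rceil}$. There are an integer $L\le y^{4t}$, a set $\cD\subseteq[L,2L)$ of divisors of $P$, and a set $\cR$ of positive integers, periodic modulo $q$, such that:
\begin{itemize}
\item[(a)] $\#\cD\gg_\varepsilon(\log y)^4$;
\item[(b)] the complement of $\cR$ has density $O_\varepsilon((\log y)^{-1+\varepsilon})$, and $n/\gcd(n,q)$ is coprime to $P$ for all $n\in\cR$;
\item[(c)] the set $\cV=\{dn:d\in\cD,\ n\in\cR\}$ is periodic modulo $Pq$ and has density $O_\varepsilon\bigl(\#\cD\, L^{-1}(\log y)^{-2}\bigr)$.
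\end{itemize}
\end{lemma}

\begin{proof}
Choose $\xi\in(0,1)$ with $\xi+\xi\log(1/\xi)\le\varepsilon$, and then $t\ge6$ with $\xi\log t\ge3$. Let $\Omega$ count prime factors with multiplicity.

Give each $d\mid P$ the weight $t^{\Omega(d)}/d$. The total weight is $\prod_{\ell\mid P}(1+t/\ell)\asymp(\log y)^t$, and the weighted mean of $\log d$ is
$$
\sum_{\ell\mid P}\frac{t\log\ell}{\ell+t}\le2t\log y.
$$
So the divisors $d\le y^{4t}$ carry at least half of the weight. They lie in $O(\log y)$ dyadic intervals and have $O(\log y)$ different values of $\Omega(d)$. Hence there are a power of two $L\le y^{4t}$ and an integer $j$ such that the set $\cD$ of $d\mid P$ with $L\le d<2L$ and $\Omega(d)=j$ satisfies
\begin{equation}\label{eq:D}
\#\cD\gg Lt^{-j}(\log y)^{t-2}.
\end{equation}
Since $t^j\le d<2L$ for $d\in\cD$, this gives~(a).

Put $J=\xi\log\log y$. Let $n_P$ be the largest divisor of $n$ composed of primes dividing $P$. Let $\cR$ be the set of $n$ with $\Omega(n_P)\ge J$ and $\ell^{\lceil y\rceil}\nmid n$ for all $\ell\mid P$. The second condition implies $n_P=\gcd(n,q)$, so $\cR$ is periodic modulo $q$ and $\cV$ is periodic modulo $Pq$.

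The integers with a given value $n_P=a$ have density $w(a)=a^{-1}\prod_{\ell\mid P}(1-1/\ell)$. For $0<u\le t$,
$$
\sum_a w(a)u^{\Omega(a)}=\prod_{\ell\mid P}\frac{1-1/\ell}{1-u/\ell}\ll(\log y)^{u-1}.
$$
Taking $u=\xi$, we see that the complement of $\cR$ has density
$$
\ll y2^{-y}+\xi^{-J}(\log y)^{\xi-1}\ll(\log y)^{-1+\varepsilon}.
$$
This proves~(b). Every $v\in\cV$ has $v_P\mid Pq$ and $\Omega(v_P)\ge j+J$. Taking $u=t$, we see that $\cV$ has density $O(t^{-j-J}(\log y)^{t-1})$. As $t^{-J}\le(\log y)^{-3}$, part~(c) follows from~\eqref{eq:D}.
\end{proof}

\section{Bilinear sums}\label{sec:bil}

In this section $\cK$ is non-exceptional and isotypic, $Q\ge2^{100}$, and
$$
z=Q^{1/100},\qquad \sB(\alpha,\beta)=\sum_{ab\le N}\alpha(a)\beta(b)\cK(ab).
$$
Note that $Q\le N$ and $Q<p$.

\begin{lemma}\label{lem:short}
Let $|\alpha|,|\beta|\le\tau_\nu$, and let $\alpha$ be supported on $[A,z^{12}]$, where $A\ge1$. Then
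\begin{equation}\label{eq:B1}
\sB(\alpha,\beta)\ll A^{-1/3}N(\log N)^\kappa.
\end{equation}
If $\beta$ is supported on $z$-rough integers, then
\begin{equation}\label{eq:B2}
\sB(\alpha,\beta)\ll A^{-1/3}\frac N{\log Q}\left(\frac{\log N}{\log Q}\right)^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
By summing a geometric series, we may assume that $\alpha$ is supported on $[A,2A)$ with $A\le z^{12}$. For~\eqref{eq:B1} put $\vartheta=1$ and $\Lambda=1$. For~\eqref{eq:B2} take $\vartheta$ from Lemma~\ref{lem:selberg} and put $\Lambda=\log z$. The Cauchy inequality gives $|\sB(\alpha,\beta)|^2\le\Sigma_1\Sigma_2$, where, by Lemma~\ref{lem:mean},
$$
\Sigma_1=\sum_{b\le N/A}|\beta(b)|^2\ll\frac N{A\Lambda}\left(\frac{\log N}\Lambda\right)^{2\kappa},
$$
and, since $\tau_\nu(a)\ll a^{1/6}$,
\begin{align*}
\Sigma_2&=\sum_{b\le N/A}\vartheta(b)\Bigl|\sum_{a\le N/b}\alpha(a)\cK(ab)\Bigr|^2\\
&\ll A^{1/3}\sum_{A\le a_1,a_2<2A}\Bigl|\sum_{b\le N/\max\{a_1,a_2\}}\vartheta(b)\cK(a_1b)\overline{\cK(a_2b)}\Bigr|.
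\end{align*}

As $2A<p$, there are $O(A)$ pairs with $a_2/a_1\in\cE$. For each of them the inner sum is $O(N/(A\Lambda))$. For any other pair, expanding $\vartheta$ gives at most $z^2$ sums of $\cK(a_1dm)\overline{\cK(a_2dm)}$ with $m$ in an interval, where $d\le z^2<p$. By Lemmas~\ref{lem:pair} and~\ref{lem:inc}, each of these is $O(NQ^{-1}\log Q)$. Hence
$$
\Sigma_2\ll A^{1/3}\left(\frac N\Lambda+\frac{A^2z^2N\log Q}{Q}\right)\ll\frac{A^{1/3}N}\Lambda,
$$
and both bounds follow.
\end{proof}

The same computation gives a version of~\cite[Theorem~1.17]{FKM1}.

\begin{lemma}\label{lem:long}
Let $|\alpha|\le1$ and $|\beta|\le\tau_\nu$, with $\alpha$ supported on $[A,2A)$ and $1\le A\le Q/2$. Then
$$
\sB(\alpha,\beta)\ll N(\log N)^\kappa\left(\frac1A+\frac{A\log Q}Q\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
With $\vartheta=1$ in the preceding proof, we have $\Sigma_1\ll NA^{-1}(\log N)^{2\kappa}$ and $\Sigma_2\ll N+A^2NQ^{-1}\log Q$.
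\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\alpha$ be multiplicative and supported on $z$-smooth integers. Suppose that $|\alpha|\le\tau_\nu$ and $|\alpha|*|\beta|\le\tau_\nu$, where $*$ is Dirichlet convolution. If $\alpha^+$ is the restriction of $\alpha$ to the integers exceeding $z^6$, then
$$
\sB(\alpha^+,\beta)\ll z^{-1}N(\log N)^\kappa.
$$
\end{lemma}

\begin{proof}
For a prime $\ell\le z$, let $\cS_\ell$ be the set of integers $r=r_0\ell^j$ such that all prime factors of $r_0$ are less than $\ell$ and $r_0\le z^6<r$. Multiply together the exact prime power factors of a $z$-smooth integer $a>z^6$, in increasing order of the primes, until the product exceeds $z^6$. This shows that $a=rm$ in exactly one way with $\ell\le z$, $r\in\cS_\ell$ and $m$ being $\ell$-rough. Moreover $\alpha(rm)=\alpha(r)\alpha(m)$. Therefore
$$
\sB(\alpha^+,\beta)=\sum_{\ell\le z}\ \sum_{r\in\cS_\ell}\alpha(r)\sum_{b\le N/r}(\alpha_\ell*\beta)(b)\cK(rb),
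$$
where $\alpha_\ell$ is the restriction of $\alpha$ to the $\ell$-rough integers.

We have $|\alpha_\ell*\beta|\le\tau_\nu$. By~\eqref{eq:B1} with $A=z^6$, the terms with $r\le z^{12}$ contribute $O(z^{-2}N(\log N)^\kappa)$ for each $\ell$, which is acceptable.

If $r>z^{12}$, then $\ell^j>z^6$. At most $Nz^{-5}$ integers $n\le N$ are divisible by a power, exceeding $z^6$, of some prime $\ell\le z$. The coefficients attached to such an $n$ have total absolute value at most $(|\alpha|*|\beta|)(n)\le\tau_\nu(n)$. By the Cauchy inequality and Lemma~\ref{lem:mean}, these terms contribute $O(z^{-5/2}N(\log N)^\kappa)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If $Q<2^{100}$, the result follows from the Cauchy inequality and the first bound of Lemma~\ref{lem:mean}. Otherwise we use the notation of Section~\ref{sec:bil}. Let $\alpha$ and $\beta$ be the restrictions of $f$ to the $z$-smooth and the $z$-rough integers, respectively. Then $f=\alpha*\beta$ and $|\alpha|*|\beta|=|f|\le\tau_\nu$. Thus
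$$
\sS_p(f,\cK,N)=\sB(\alpha-\alpha^+,\beta)+\sB(\alpha^+,\beta).
$$
We apply~\eqref{eq:B2} with $A=1$ to the first term and Lemma~\ref{lem:smooth} to the second. Since $z^{-1}\ll(\log Q)^{-\kappa-1}$, the theorem follows.

Corollary~\ref{cor:MT} follows because $\log Q\ge\varepsilon\log p$; it is trivial if $Q<2$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

For~(i), define completely multiplicative functions $f_\pm$ by $f_\pm(\ell)=\pm\overline{\cK(\ell)}$ if $N/2<\ell\le N$ and $|\cK(\ell)|=1$, and by $f_\pm(\ell)=1$ at all other primes. The two sums $\sS_p(f_\pm,\cK,N)$ differ by $2\pi(N)-2\pi(N/2)+O(1)$. So one of them has absolute value $\gg N/\log N$.

For~(ii), $p^{-1/2}\sS_p(1,\cK,N)$ is a Riemann sum which tends to $\int_0^C\e(x^2)\,dx$. The imaginary part of this integral is $\frac12\int_0^{C^2}u^{-1/2}\sin(2\pi u)\,du$, which is positive because $u^{-1/2}$ decreases.

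For~(iii), let $\varphi(n)=\mu(n)$ for $Q$-rough $n\in[1,N]$, and let $\varphi$ vanish on all other residues. Then $\sum_{n\le N}\mu(n)\varphi(n)$ counts the squarefree $Q$-rough integers up to $N$. Put $w=\max\{Q,Q_0\}$ with a large constant $Q_0$, and note that $w\le N^{1/3}$. There are $\gg N/\log w$ integers up to $N$ which are $w$-rough, see~\cite[Chapter~III.6]{Ten}, and $O(N/w)$ of them are not squarefree. This gives the lower bound.

Now let $a\ne0,1$. Consider the points in $[0,N]^2$ of the lattice $\{(m,n):m\equiv an \bmod p\}$, which has determinant $p$. Let $I$ be their number. If they are not collinear, they give at least $I-2$ non-overlapping triangles, each of area at least $p/2$. Then $I\le2N^2/p+2\ll\sqrt p$.

If they are collinear, those with positive coordinates are multiples of one vector $(m_0,n_0)$ with coprime positive entries, and $(m_0,n_0)\ne(1,1)$ as $a\ne1$. If one of them has $Q$-rough coordinates, then $\max\{m_0,n_0\}>Q$. In that case there are at most $N/Q=\sqrt p$ of them. In all cases $\sum_n|\varphi(n)\varphi(an)|\ll\sqrt p$. \qed

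\section{Proof of Theorem~\ref{thm:34}}

We may assume that $p$ is large, and also that $\delta\le10^{-4}$, since otherwise Theorem~\ref{thm:main} suffices. We keep the notation of Section~\ref{sec:bil} and put $Z=N^{1/3}p^{-40\delta}$. Then $\log z\asymp\log p$, $z<Z$, and
\begin{equation}\label{eq:par}
\frac ZQ\le p^{-39\delta}\le(\log p)^{-39},\qquad \frac N{Z^3}=p^{120\delta}\le z^{12},\qquad \frac N{z^6}\ge p^{0.7}.
\end{equation}

We use a sifted form of Heath-Brown's identity~\cite{HB}. Let $\iota$ be the unit for convolution and $\rho$ the indicator function of the $z$-rough integers. Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to the $z$-smooth and the $z$-rough integers. Then
$$
\mu=\mu_1*\mu_2,\qquad \rho=\mu_1*\tau_1,\qquad \mu_2*\rho=\iota.
$$
Let $\sigma$ be the restriction of $\mu_2$ to $(z,Z]$, and put
$$
\Delta=(\mu_2-\iota-\sigma)*\rho=\iota-\rho-\sigma*\rho.
$$
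This function is supported on $z$-rough integers exceeding $Z$, and $|\Delta|\le\tau_2$. A $z$-rough integer up to $N$ has $O(1)$ prime factors, so $\Delta\ll\rho$ on $[1,N]$.

From $\mu*(\iota-\Delta)=\mu_1*(\iota+\sigma)$ we obtain
$$
\mu=\mu_1*(\iota+\sigma)*(\iota+\Delta+\Delta^{*2})+\mu*\Delta^{*3}.
$$
Expanding the first product and collecting the terms that contain $\sigma$, we get
\begin{equation}\label{eq:HB}
\mu=3\mu_1-3\mu_1^{*2}*\tau_1+\mu_1^{*3}*\tau_2+\sigma*\beta+\mu*\Delta^{*3}
\end{equation}
for some $\beta\ll\tau_5$. We multiply by $\cK$ and sum each term up to $N$.

The first three terms give multiples of $\sB(\mu_1^{*(j+1)},\tau_j)$ for $j=0,1,2$, where $\tau_0=\iota$. The part with $a>z^6$ is covered by Lemma~\ref{lem:smooth} with $\nu=5$. The part with $a\le z^6$ is $O(z^6)$ if $j=0$. If $j=1$ or $2$, it is $O(Np^{-\eta}(\log p)^3)$ by Lemma~\ref{lem:div} and~\eqref{eq:par}. So these terms save a fixed power of $p$.

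For the fourth term we apply Lemma~\ref{lem:long} with $\nu=5$ on dyadic ranges. By~\eqref{eq:par},
$$
\sB(\sigma,\beta)\ll N(\log p)^{12}\left(z^{-1/2}+\Bigl(\frac{Z\log p}Q\Bigr)^{1/2}\right)\ll\frac N{(\log p)^7}.
$$

It remains to estimate $\sB(\mu,\Delta^{*3})$. Here only $a\le N/Z^3\le z^{12}$ occur, and $\Delta^{*3}$ is bounded by $\tau_6$ and supported on $z$-rough integers. By~\eqref{eq:B2}, the terms with $a\ge\delta^{-6}$ contribute $O(\delta^2N/\log p)$.

For $a<\delta^{-6}$ we take absolute values. If $n_1n_2n_3\le N/a$ and all $n_i>Z$, then $n_1,n_2\le Zp^{120\delta}$. We count $n_3$ by Lemma~\ref{lem:mean} with $\nu=1$, and use the same lemma on dyadic ranges of $n_1$ and $n_2$. This gives
$$
\sum_{b\le N/a}|\Delta^{*3}(b)|\ll\frac N{a\log z}\Bigl(\sum_{Z<n\le Zp^{120\delta}}\frac{\rho(n)}n\Bigr)^2\ll\frac{\delta^2N}{a\log p}.
$$
Summing over $a<\delta^{-6}$ completes the proof. \qed

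\section{Proof of Theorem~\ref{thm:corr}}

We first prove a maximal inequality, by the argument that Azuma~\cite{Azu} used for multiplicative systems.

\begin{lemma}\label{lem:max}
Let $Z_1,\ldots,Z_D$ be complex random variables bounded by $B\ge1$. Suppose that
$$
\Bigl|\E\prod_{d\in\cJ}Z_d^*\Bigr|\le2^{-D}
$$
for every non-empty set $\cJ\subseteq\{1,\ldots,D\}$ and all choices $Z_d^*\in\{Z_d,\overline{Z_d}\}$. Then for any finite non-empty set $\cC$ of vectors $\mathbf c=(c_d)$ with $|c_d|\le1$,
$$
\E\max_{\mathbf c\in\cC}\Bigl|\sum_{d}c_dZ_d\Bigr|\ll B\sqrt{D\log(2\#\cC)}.
$$
\end{lemma}

\begin{proof}
For fixed $\mathbf c$, put $X_d=\operatorname{Re}(c_dZ_d)/B\in[-1,1]$. Expanding the real parts shows that $|\E\prod_{d\in\cJ}X_d|\le2^{-D}$ for non-empty $\cJ$. By convexity, $e^{\lambda X_d}\le\cosh\lambda+X_d\sinh\lambda$ for $\lambda>0$. Multiplying these inequalities, we get
$$
\E\exp\Bigl(\lambda\sum_dX_d\Bigr)\le2(\cosh\lambda)^D\le2e^{\lambda^2D/2}.
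$$
Sum this over the set $\cC'$ of all multiples of vectors in $\cC$ by fourth roots of unity. Jensen's inequality gives
$$
\E\max_{\mathbf c\in\cC'}\sum_dX_d\le\frac{\log(8\#\cC)}\lambda+\frac{\lambda D}2.
$$
The expectation in the lemma is at most $\sqrt2B$ times the left side. It remains to take $\lambda^2=D^{-1}\log(8\#\cC)$.
\end{proof}

We turn to the theorem. Implied constants may now depend on $\varepsilon$ and $h_k$, and we may assume that $Q$ is large.

\subsection*{The parameters}
Take $t$ from Lemma~\ref{lem:table} and apply that lemma with $y=(\log Q)^{1/(8t)}$. Put $W=Pq$. Then
\begin{equation}\label{eq:small}
\#\cD\le L\le\sqrt{\log Q},\qquad \log W\ll y^2\le\sqrt{\log Q}.
\end{equation}
Also $L\le P$, so $2L\le W\le Q$. In particular $W\le N$ and $W<p$.

The elements of $\cD$ are distinct and non-zero modulo $p$. So for each $d\in\cD$ there are $O(1)$ elements $d'\in\cD$ such that $d/d'$ or $d'/d$ lies in the set $\cE^*$ of Lemma~\ref{lem:many}. Choosing greedily, we replace $\cD$ by a subset of comparable size in which no ratio of distinct elements lies in $\cE^*$. The conclusions of Lemma~\ref{lem:table} remain valid. Write $D=\#\cD$.

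\subsection*{Separating the small primes}
Let $f_i^\sharp(n)$ be the value of $f_i$ at the largest divisor of $n$ coprime to $P$. Then
\begin{equation}\label{eq:inv}
f_i^\sharp(dn)=f_i^\sharp(n)\qquad(d\in\cD,\quad n\ge1),
\end{equation}
and $f_i(n)=f_i(\gcd(n,q))f_i^\sharp(n)$ for $n\in\cR$. Define
$$
g(m)=\prod_{i=1}^k\mathbf 1_{\cR}(m+h_i)f_i(\gcd(m+h_i,q)),
$$
which is periodic modulo $q$ and bounded by $1$. Put
$$
F(m)=g(m)\cK(m)\prod_{i=1}^kf_i^\sharp(m+h_i),\qquad S=\sum_{m\le N}F(m).
$$
By Lemma~\ref{lem:table}(b) and $q\le N$, the sum in the theorem equals $S+O(N(\log y)^{-1+\varepsilon})$. Since $\log y\asymp\log\log Q$, it suffices to prove that $S\ll N/\log y$.

\subsection*{Dilating}
Let $m_d(x)=\lfloor x/d\rfloor+1$. As $x$ runs over the integers in $[0,dN)$, this takes each value in $[1,N]$ exactly $d$ times. Hence
\begin{equation}\label{eq:avg}
S\sum_{d\in\cD}d=\sum_{x\ge0}Y(x),\qquad\text{where}\quad Y(x)=\sum_{\substack{d\in\cD\\ d>x/N}}F(m_d(x)).
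\end{equation}
We have $Y(x)=0$ for $x\ge2LN$. So we may write $x=r+Wu$ with $0\le r<W$ and $0\le u<U$, where $U=\lceil2LN/W\rceil$. Note that $N/W\le U\le N$ and $UW\ll LN$.

Fix $r$. Then $m_d(x)=m_d(r)+uW/d$, and $q$ divides $W/d$. Therefore $g(m_d(x))=g(m_d(r))$. Put
$$
Z_d(u)=\cK(m_d(r)+uW/d),\qquad v_{d,i}=d(m_d(r)+h_i).
$$
By~\eqref{eq:inv},
\begin{equation}\label{eq:Y}
Y(r+Wu)=\sum_{\substack{d\in\cD\\ d>x/N}}g(m_d(r))Z_d(u)\prod_{i=1}^kf_i^\sharp(v_{d,i}+Wu).
\end{equation}
If $g(m_d(r))\ne0$, then every $v_{d,i}$ lies in the set
$$
\cV_r=\cV\cap(r,\,r+2(h_k+1)L],
$$
which does not depend on $u$. By Lemma~\ref{lem:table}(c),
\begin{equation}\label{eq:V}
\frac1W\sum_{r=0}^{W-1}\#\cV_r\ll\frac D{(\log y)^2}.
\end{equation}

\subsection*{The union bound}
The right side of~\eqref{eq:Y} is linear in each of the $k$ vectors $(f_i^\sharp(v+Wu))_{v\in\cV_r}$. Their entries lie in the unit disc, which is contained in the convex hull of the four numbers $2\zeta$ with $\zeta^4=1$. Consequently
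\begin{equation}\label{eq:patterns}
|Y(r+Wu)|\le2^k\max_{\mathbf c\in\cC_r}\Bigl|\sum_{d\in\cD}c_dZ_d(u)\Bigr|.
\end{equation}
Here $\cC_r$ consists of the vectors
$$
c_d=\mathbf 1_{d>d_0}\,g(m_d(r))\prod_{i=1}^k\zeta_i(v_{d,i}),
$$
where $d_0$ is real, $\zeta_1,\ldots,\zeta_k$ are maps from $\cV_r$ to the fourth roots of unity, and $c_d=0$ if $g(m_d(r))=0$. The set $\cC_r$ does not depend on $u$, and
$$
\#\cC_r\le(D+1)4^{k\#\cV_r}.
$$

Now let $u$ be uniformly distributed on $\{0,\ldots,U-1\}$. The argument of $\cK$ in $Z_d(u)$ is a linear function of $u$ with leading coefficient $W/d\in\F_p^*$. No ratio of two of these coefficients with distinct $d$ lies in $\cE^*$. We may assume that the constant $C$ of Lemma~\ref{lem:many} is at least the rank of the sheaf. Then Lemmas~\ref{lem:many} and~\ref{lem:inc} give, for non-empty $\cJ\subseteq\cD$,
$$
\E\prod_{d\in\cJ}Z_d^*\ll\frac{C^DN\log Q}{UQ}\le\frac{C^DW\log Q}Q.
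$$
By~\eqref{eq:small}, the left side is at most $2^{-D}$ in absolute value when $Q$ is large. So Lemma~\ref{lem:max} applies to~\eqref{eq:patterns}, and
$$
\sum_{u=0}^{U-1}|Y(r+Wu)|\ll U\sqrt{D\bigl(\#\cV_r+\log(2D)\bigr)}.
$$
We sum over $r$, using the Cauchy inequality and~\eqref{eq:V}. Since $\sum_{d\in\cD}d\ge LD$, we deduce from~\eqref{eq:avg} and Lemma~\ref{lem:table}(a) that
$$
S\ll\frac{UW}L\left(\frac1{(\log y)^2}+\frac{\log(2D)}D\right)^{1/2}\ll\frac N{\log y}.
$$
This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:chowla}]
We may assume that $p>h_k$. The Kloosterman sheaf is lisse on $\mathbb G_m$, has non-trivial unipotent monodromy at $0$, and has geometric monodromy group $G=\mathrm{SL}_s$ or $\mathrm{Sp}_s$; see~\cite[Chapters~4, 7 and~11]{GKM}. Let $H\subseteq G^k$ be the joint geometric monodromy group of its translates by $h_1,\ldots,h_k$. The inertia group at $-h_i$ acts only on the $i$th translate. So $H$ meets the $i$th factor in a non-central normal subgroup of $G$, which must be $G$. Thus $H=G^k$, and the tensor product of the translates is geometrically irreducible with infinite monodromy. Its conductor is bounded. Up to sign, its trace function equals $\prod_i\Kl_s(n+h_i)$ outside $k$ residue classes, and these contribute $O(1+N/p)$. Theorem~\ref{thm:corr} now applies.
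\end{proof}

\section{Comments}\label{sec:comm}

Exceptional functions must be excluded from Theorem~\ref{thm:main}, as $\cK=\chi$ and $f=\overline\chi$ show. For $f=\mu$ they can be admitted if one uses the main theorem of the preprint~\cite{OA2}, which states that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Nothing above depends on it. Indeed, let $\cK(n)=\chi(n)\e(an/p)$, $N\ge\sqrt p$ and $R=(\log N)^3$. Choose a reduced fraction $b/q$ with $q\le N/R$ and $|a/p-b/q|\le R/(qN)$. If $q\ge R$, then~\cite[Corollary~1]{MV}, applied to $\mu\chi$, gives
$$
\sM_p(\cK,N)\ll\frac N{\log N}+\frac{N(\log R)^{3/2}}{R^{1/2}}\ll\frac N{\log N}.
$$
If $q<R$, we use partial summation and split into classes modulo $q$. At the cost of a power of $R$, this leaves sums $\sum_{n\le X}\mu(n)\chi_1(n)$ with $X\le N$ and $\chi_1$ a character modulo $pq$. By Perron's formula and the zero-free half-plane, these are $O(N^{8/9})$. Thus, granting~\cite{OA2}, the bound $\sM_p(\cK,N)\ll N/\log Q$ holds for all isotypic trace functions of bounded conductor.

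One expects a power saving in $\sM_p(\cK,N)$ for all $N\ge p^{1/2+\varepsilon}$, and we have not proved this. By Proposition~\ref{prop:sharp}, a proof for $N\le p^{3/4}$ must use more about $\mu$ than multiplicativity, and more about $\cK$ than Lemma~\ref{lem:pair}. For non-solvable $\cK$ and $N=p^{3/4-\delta}$ with a small fixed $\delta$, our estimates save a power of $p$ in every term of~\eqref{eq:HB} except the last. What is missing there is cancellation in sums of $\cK(an_1n_2n_3)$ with $a$ small and each $n_i$ close to $p^{1/4}$.

\end{document}
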